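\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hE}{\hat{E}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\result}[2]{\medskip\noindent{\bf #1}\ {\em #2}\medskip}

\title{Discrete gauge theories from Chern-Simons terms\\ with connected gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breaking the gauge group $G$ of a Chern-Simons theory to a finite subgroup $H$ leaves anyons governed by a twisted quantum double $D^\omega(H)$. We determine which pairs $(H,\omega)$ are reached when $G$ ranges over all compact connected Lie groups. If the order of $\omega$ is prime to 30, the condition is that $\omega$ becomes a second Chern class on a Schur cover of $H$. For general $\omega$, classes of projective representations in spin and exceptional groups have to be admitted as well. The proof constructs $G$ and fixes the torsion that its fundamental group must have. We evaluate the criterion for abelian groups and for groups with an abelian Sylow $p$-subgroup, $p\geq 7$. Among the consequences is an infinite family of twisted doubles that are not the Higgs phase of any Chern-Simons theory with connected gauge group, whatever the residual finite group.
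\end{abstract}

\section{Introduction}

A planar gauge theory with finite gauge group $H$ is specified by a class $\omega\in H^3(H,U(1))$ \cite{dw}, and its anyons are the representations of the quasi-Hopf algebra $D^\omega(H)$ \cite{dpr}. Bais, van Driel and de Wild Propitius \cite{bdw} gave the twist $\omega$ a field-theoretic origin: it is what remains of a Chern-Simons term when a continuous gauge group $G$ is broken to $H$. They worked this out for $SU(2)\to\Z_N$, where every twist is reached by varying the level, and proposed the same mechanism for non-abelian $H$. It is natural to ask how much of the Dijkgraaf-Witten classification this mechanism accounts for.

Partial answers are available. De Wild Propitius \cite{dwp} identified $\omega$ with the restriction of the level. He showed that $G=U(1)^k$ produces the abelian cocycles of types I and II but not those of type III, and asked whether the latter can come from a non-abelian $G$. Examples that do have since appeared in other contexts. They occur in the exceptional groups \cite{bfm,ks,py} and in $(SU(N)\times SU(N))/\Z_N$. The latter group was treated by Kameko for prime $N$ \cite{kam}, and the same class is the mixed anomaly of the $SU(N)$ Wess-Zumino-Witten model \cite{ts,yho}. For sporadic $H$, Johnson-Freyd and Treumann obtained many classes by restriction from unitary, spin and exceptional groups \cite{jft}. In the negative direction, some classes are known not to be Chern classes, such as the type III class \cite{ah} and the moonshine anomaly \cite{jf}. As the type III class shows, this by itself does not exclude a connected $G$. We know of no earlier criterion that takes all connected gauge groups into account.

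Here we give such a criterion, for every finite $H$ and every $\omega$. Its simplest form is the following. {\em A twist of order prime to 30 comes from a Chern-Simons theory with compact connected gauge group if and only if its pull-back to a Schur cover of $H$ is the second Chern class of a representation.} The full statement, Theorems~1 and~2, includes the primes 2, 3 and 5, and also says which torsion in $\pi_1(G)$ is needed.

In section~2 we set up the model and recast the $SU(N)\times SU(N)$ example in a form that generalizes. Section~3 contains the criterion and its proof. In section~4 we evaluate it, first for abelian $H$, where it yields the smallest possible torsion of $\pi_1(G)$, and then for non-abelian $H$, where it yields anyon models that no connected gauge group produces. Section~5 comments on the scope of the results.

\section{The physical model}

Let $G$ be a compact connected Lie group, and consider in 2+1 dimensions the lagrangian
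\begin{equation}\label{lag}
{\cal L}=-\tfrac14F^a_{\rho\nu}F^{a\,\rho\nu}+|D_\rho\Phi|^2-{\cal V}(\Phi)+{\cal L}^{\lambda}_{CS},
\end{equation}
with scalar fields $\Phi$ and a Chern-Simons term of level $\lambda\in H^4(BG,\Z)$ \cite{dw}. Any finite subgroup $H\subset G$ is the stabilizer of a vector $\Phi_0$ in some representation \cite{mos}. If $I_a$ generate the invariant polynomials, the potential ${\cal V}=\sum_a(I_a(\Phi)-I_a(\Phi_0))^2$ has vacuum manifold $G/H$. At long distances $\Phi$ reduces the structure group to $H$, and the Chern-Simons action of the resulting flat connection is the Dijkgraaf-Witten action of
\begin{equation}\label{res}
\omega=\lambda|_H\in H^4(BH,\Z)\simeq H^3(H,U(1)).
\end{equation}
We take this dictionary from \cite{bdw,dwp}. What we prove below are statements about the restriction map (\ref{res}).

We abbreviate $H^4(B\Gamma,\Z)$ to $H^4(\Gamma)$, write it additively, and denote by $\omega_\Gamma$ the pull-back of $\omega$ along a given map $\Gamma\to H$. A class of the form (\ref{res}) is called {\em realized by $G$}, and $\CS(H)$ is the set of classes realized by some compact connected $G$. Taking products of gauge groups shows that $\CS(H)$ is a subgroup of $H^4(H)$. We write $G'$ for the commutator subgroup of $G$ and
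\[
t(G)=\mathrm{Tors}\,\pi_1(G)=\pi_1(G')
\]
for the group of 't Hooft fluxes of finite order. We say that $G$ is of {\em unitary type} if its Lie algebra is a sum of copies of $u(1)$ and of various $su(N)$. To realize $\omega$ it is enough to write it as $\rho^*\lambda$ for a homomorphism $\rho:H\to G$. Indeed, an extra factor $SU(n)$ at level zero makes $\rho$ injective and does not change $t(G)$.

\head{Levels and Chern classes.} For any compact Lie group $\Gamma$, the first Chern class identifies the characters $\Gamma\to U(1)$ with $H^2(B\Gamma,\Z)$. Let $\Ch(\Gamma)\subset H^4(\Gamma)$ be generated by the second Chern classes of representations. By the Whitney formula it is also generated by the $c_2(V)$ with $V$ irreducible and the products $c_1(L)c_1(L')$. For finite $\Gamma$ every element of $\Ch(\Gamma)$ is $c_2$ of a single special unitary representation. The reason is that $c_2$ is additive on such representations, so their classes form a subgroup of the finite group $H^4(\Gamma)$, and this subgroup contains $c_2(V\oplus\det V^{-1})=c_2(V)-c_1(V)^2$ and $c_2(L\oplus L^{-1})=-c_1(L)^2$. For $\dim V=N$ we have
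\begin{equation}\label{tensor}
c_2(V\otimes L)=c_2(V)+(N-1)\,c_1(V)c_1(L)+\tbinom N2\,c_1(L)^2 .
\end{equation}

For compact connected $K$, let $\Lambda_K$ be the lattice of all $X$ in a Cartan subalgebra with $e^{2\pi iX}=1$. The group $H^4(K)$ consists of the invariant quadratic forms $Q$ on the Lie algebra that are integral on $\Lambda_K$, and pull-back between connected groups is pull-back of forms \cite[section 3]{hen}. We put $B(X,Y)=Q(X+Y)-Q(X)-Q(Y)$.

The lattice $\Lambda_K$ maps onto the lattice of $K/K'$, and onto that of the quotient of $K$ by any central torus. The first of these facts has two consequences. An invariant linear form that is integral on $\Lambda_K$ is the weight of a character of $K$. A level that vanishes on $K'$ is a sum of products $c_1(L)c_1(L')$.

\head{Extensions by a torus.} Let $\hE$ be a central extension of the finite group $H$ by a torus $T=U(1)^r$. Then
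\begin{equation}\label{inj}
H^4(H)\to H^4(\hE)\quad\mbox{is injective.}
\end{equation}
Indeed, in the Serre spectral sequence of $BT\to B\hE\to BH$ the odd rows vanish, so the only differential that can reach $H^4(H)$ starts from $H^1(H,H^2(BT))=\Hom(H,\Z^r)=0$. Next, let $m:T\times\hE\to\hE$ be the multiplication. It agrees with the second projection after mapping to $H$, so
\begin{equation}\label{mult}
m^*\omega_{\hE}=1\times\omega_{\hE}\quad\mbox{in}\quad H^*(BT)\otimes H^*(B\hE).
\end{equation}

\head{The phase on the three-torus.} The action of a flat connection on $T^3$ with commuting holonomies $x,y,z\in H$ is \cite{dw}
\[
\psi_\omega(x,y,z)=\frac{\omega(x,y,z)\,\omega(y,z,x)\,\omega(z,x,y)}{\omega(x,z,y)\,\omega(y,x,z)\,\omega(z,y,x)} ,
\]
where on the right $\omega$ stands for a representing cocycle. In the notation of \cite{bdw} this is $\theta_x(y,z)/\theta_x(z,y)$. For abelian $H$ it is an alternating trilinear form. In that case $H^4(H)$ is generated by the cocycles of types I, II and III \cite[section 3.2]{dwp}. The first two types are the products $c_1(L)c_1(L')$ and have $\psi=1$. The type III generators go to independent generators, of the same orders, of the group of alternating forms. Thus
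\begin{equation}\label{abel}
\mbox{for abelian $H$:}\qquad \omega\in\Ch(H)\iff\psi_\omega=1 .
\end{equation}

Let $W$ be a finite abelian group and $W^\vee=\Hom(W,U(1))$. For any $H$, a homomorphism $a:H\to W^\vee$ and a 2-cocycle $b$ with values in $W$ define a 3-cocycle $(a\cup b)(x,y,z)=a_x(b(y,z))$. With $w(y,z)=b(y,z)/b(z,y)$, its three-torus phase is
\begin{equation}\label{wedge}
(a\wedge w)(x,y,z)=a_x(w(y,z))\;a_y(w(z,x))\;a_z(w(x,y)).
\end{equation}

Such cocycles arise from products of first Chern classes on $\hE$. Let $L=e^{2\pi ia/n}$ be a character of $H$, with $a\in H^1(H,\Z_n)$, and let $D$ be a character of $\hE$. Up to sign, $c_1(L)$ is the Bockstein of $a$, and $c_1(D)$ modulo $n$ is the class of the $\Z_n$-extension $\{(g,u):u^n=D(g)\}$ of $\hE$. The Bockstein commutes with multiplication by integral classes. Hence, if that extension is pulled back from a class $b\in H^2(H,\Z_n)$, then
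\begin{equation}\label{cup}
c_1(L)\,c_1(D)=\pm(a\cup b)_{\hE}.
\end{equation}

\head{A first example.} Consider on $U(N)\times U(N)$ the level
\begin{equation}\label{kappa}
\kappa(X,Y)=c_2(Y)-c_2(X)+c_1(X)\bigl(c_1(X)-c_1(Y)\bigr),
\end{equation}
where $c_1,c_2$ are the elementary symmetric functions of the eigenvalues. It vanishes on the diagonal subgroup. A shift $X\to X+s$ adds $Ns$ to $c_1$ and $(N-1)sc_1+\binom N2s^2$ to $c_2$, so
\begin{equation}\label{shift}
\kappa(X+s,Y+s)=\kappa(X,Y)+s\bigl(c_1(X)-c_1(Y)\bigr).
\end{equation}
On the subgroup $\det g=\det h$ the last term drops out, and $\kappa$ descends to
\[
G=\{(g,h):\det g=\det h\}/U(1)\simeq(SU(N)\times SU(N))/\Z_N .
\]

Take the subgroup of $U(N)$ generated by the scalars and the clock and shift matrices, with defining representation $V$. Let $\hE$ be its product with $\Z_N$, and $L$ a faithful character of this last factor. Then $\hE$ is an extension of $H=\Z_N^3$ by $U(1)$, and the pair $(V,V\otimes L)$ embeds $H$ in $G$. By (\ref{tensor}) the resulting twist satisfies
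\[
\omega_{\hE}=-c_1(L)\,c_1(\det V)+\tbinom N2\,c_1(L)^2 .
\]
The extension by $N$-th roots of $\det V$ is pulled back from $SU(N)\to PU(N)$, where clock and shift have a commutator of order $N$. Equations (\ref{inj}), (\ref{wedge}) and (\ref{cup}) now show that $\psi_\omega$ has order $N$. This recovers the type III class of \cite{kam,ts,yho}.

Two features of the example will carry over. The twist becomes a Chern class on a central extension. And because the coefficient in (\ref{shift}) is one, the subgroup on which the central circle decouples is connected.

\section{The group $\CS(H)$}

\head{Spin and exceptional groups.} Let $S$ be simple and simply connected, with basic level $Q$ and centre $Z(S)\simeq\prod_j\Z_{n_j}$. Embed $Z(S)$ in the torus $T_S=\prod_jU(1)$ and put $\hat S=(S\times T_S)/Z(S)$, the two copies of the centre being identified. For $S=SU(N)$ this is $U(N)$.

The basic level extends to a level $\lambda_S$ of $\hat S$. To see this, write the generators of $Z(S)$ as $e^{2\pi i\xi_j}$ with coweights $\xi_j$, and let $\phi(s)=\sum_jn_js_j\xi_j$. The lattice of $\hat S$ consists of the pairs $(Y-\phi(s),s)$ with $Y$ in the coroot lattice and $n_js_j\in\Z$. On such a pair the form
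\[
\lambda_S(X,s)=Q(X)-Q(\phi(s))
\]
takes the value $Q(Y)-B(Y,\phi(s))$. This is an integer, since Weyl invariance gives $B(\alpha^\vee,\xi)=Q(\alpha^\vee)\,\alpha(\xi)$ for every root $\alpha$.

Now let $E$ be a central extension of $H$ by a finite abelian group $A$. We define $R(E,A)\subset H^4(E)$ to be the subgroup generated by $\Ch(E)$ and the classes
\[
f^*\lambda_S,\qquad f:E\to\hat S\ \mbox{ a homomorphism with $f(A)$ central.}
\]
Such an $f$ is a lift of a projective representation $H\to S/Z(S)$.

Each $S$ has an irreducible representation $V$ with Dynkin index $d_S$ as follows.
\begin{center}
\begin{tabular}{c|ccccc}
$S$ & $SU(N),\ Sp(N)$ & $Spin(n\geq7),\ G_2$ & $F_4,\ E_6$ & $E_7$ & $E_8$\\ \hline
$d_S$ & 1 & 2 & 6 & 12 & 60
\end{tabular}
\end{center}
Extending the central character of $V$ to $T_S$ extends $V$ to $\hat S$. The level $d_S\lambda_S+c_2(V)$ vanishes on $S$, so it is a sum of products of first Chern classes. Hence $d_S\lambda_S\in\Ch(\hat S)$. Only spin and exceptional groups can therefore enlarge $\Ch(E)$, and
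\begin{equation}\label{sixty}
60\,R(E,A)\subset\Ch(E)\subset R(E,A).
\end{equation}

\head{The criterion.} Recall that a Schur cover $\tH$ is a central extension of $H$ by the Schur multiplier $M=H_2(H,\Z)$ on which every class in $H^2(H,U(1))$ becomes trivial.

\result{Theorem 1.}{Let $H$ be a finite group, $\omega\in H^4(H)$, and $A$ a finite abelian group. The class $\omega$ is realized by a compact connected $G$ with $t(G)$ isomorphic to a subgroup of $A$ if and only if $\omega_E\in R(E,A)$ for some central extension $E$ of $H$ by $A$.}

\result{Theorem 2.}{For any Schur cover $\tH$ we have $\omega\in\CS(H)$ if and only if $\omega_{\tH}\in R(\tH,M)$.}

The proof will also show that {\em both theorems hold with $R$ replaced by $\Ch$ if $G$ is required to be of unitary type.} If the order of $\omega$ is prime to 30, then $\omega$ is a multiple of $60\,\omega$, and by (\ref{sixty}) the conditions with $R$ and with $\Ch$ coincide. This is the statement given in the introduction.

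\head{Necessity.} We first treat a compact connected group $K$ whose commutator subgroup $K'=S_1\times\dots\times S_l$ is simply connected. We claim that for every level $\lambda$ of $K$,
\begin{equation}\label{claim}
f:E\to K,\quad f(A)\mbox{ central}\qquad\Longrightarrow\qquad f^*\lambda\in R(E,A).
\end{equation}
Write $K=K'Z^0$, with $Z^0$ the identity component of the centre. The projection $K'\cap Z^0\to Z(S_i)\subset T_{S_i}$ extends to a homomorphism $\varphi_i:Z^0\to T_{S_i}$. Then $f_i(kz)=\mathrm{pr}_i(k)\varphi_i(z)$ defines a homomorphism $K\to\hat S_i$ that maps centre to centre. If $k_i$ is the level of $\lambda$ on $S_i$, the difference $\lambda-\sum_ik_if_i^*\lambda_{S_i}$ vanishes on $K'$ and so lies in $\Ch(K)$. This proves (\ref{claim}). For $K$ of unitary type it gives $f^*\lambda\in\Ch(E)$.

Now let $G$ realize $\omega$, and choose embeddings $t(G)\subset A\subset T$ with $T$ a torus. Write $\pi_1(G)=t(G)\oplus\Z^s$, and let $G_1\to G$ be the connected covering with $\pi_1(G_1)=\Z^s$. Its kernel is $t(G)$, and $G_1'$ is simply connected. The group
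\[
K=(G_1\times T)/t(G)
\]
is a central extension of $G$ by $T$ with $K'=G_1'$. It is the compact version of a $z$-extension \cite{kot}. Let $E\subset K$ be generated by $A$ and the preimage of $H$ in $G_1$. This is a central extension of $H$ by $A$, and $\omega_E$ is the restriction of a level of $K$. So $\omega_E\in R(E,A)$ by (\ref{claim}), as Theorem~1 requires.

For Theorem~2, the preimage of $H$ in $K$ is a central extension of $H$ by $T$, and it splits when pulled back to $\tH$. Thus $\tH\to H\subset G$ lifts to a homomorphism $\tH\to K$, which sends $M$ into $T$. Again (\ref{claim}) applies.

\head{Sufficiency.} It remains to construct $G$ when $\omega_E\in R(E,A)$. The case $E=\tH$ then completes Theorem~2. Embed $A$ in $T=U(1)^r$ and put
\[
\hE=(E\times T)/A .
\]
This is a central extension of $H$ by $T$ that contains $E$. Enlarging a finite centre to a circle is a familiar device in the cohomology of $p$-groups \cite{lea}. Let $\chi_1,\dots,\chi_r$ be the coordinate characters of $T$, and let $D_1,\dots,D_r$ be a basis for the characters of the torus $\hE/E=T/A$. We proceed in four steps.

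\medskip
{\em Step 1: from $E$ to $\hE$.} The group $R(E,A)$ is generated by pull-backs of levels along irreducible representations, pairs of characters, and maps to the groups $\hat S$. Each of these maps sends $A$ into the centre of its target, and that centre is a torus. A homomorphism from $A$ to a torus extends to $T$, so each map extends to $\hE$ with $T$ going to the centre. Taking their product, we find a group $K_0$, which is a product of unitary groups and groups $\hat S$, a level $\lambda_0$, and a homomorphism $f_0:\hE\to K_0$ with $f_0(T)$ central, such that $\omega_{\hE}-f_0^*\lambda_0$ vanishes on $E$.

We claim that there are characters $L_j$ of $\hE$ with
\begin{equation}\label{gysin}
\omega_{\hE}-f_0^*\lambda_0=\sum_{j=1}^rc_1(D_j)\,c_1(L_j).
\end{equation}
Let $\Gamma_j$ be the common kernel of $D_1,\dots,D_j$, so that $\Gamma_0=\hE$ and $\Gamma_r=E$. The map $B\Gamma_j\to B\Gamma_{j-1}$ is a circle bundle with Euler class $c_1(D_j)$. By the Gysin sequence, a class in $H^4(\Gamma_{j-1})$ that vanishes on $\Gamma_j$ equals $c_1(D_j)c_1(L_j)$ for a character $L_j$ of $\Gamma_{j-1}$. This character extends to $\hE=\Gamma_{j-1}T$, because its restriction to $\Gamma_{j-1}\cap T$ extends to $T$. Subtracting such terms for $j=r,r-1,\dots,1$ proves (\ref{gysin}). Note for later use that the same argument gives
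\begin{equation}\label{lift}
\omega_E\in\Ch(E)\quad\Longrightarrow\quad\omega_{\hE}\in\Ch(\hE).
\end{equation}

Put $K_1=K_0\times U(1)^{2r}$ and $f_1=(f_0,D_1,L_1,\dots,D_r,L_r)$. Adding the mixed terms of (\ref{gysin}) to $\lambda_0$ gives a level $\lambda_1$ of $K_1$ with $f_1^*\lambda_1=\omega_{\hE}$.

\medskip
{\em Step 2: auxiliary gauge fields.} For each $j$ choose a representation $V_j:\hE\to U(N_j)$ in which $T$ acts by the scalar $\chi_j$, for instance the one induced from $\chi_j$. Define
\[
K=K_1\times\prod_{j=1}^r\bigl(U(N_j)\times U(N_j)\bigr),\qquad f=(f_1,V_1,V_1,\dots,V_r,V_r),
\]
and give $K$ the level $\lambda=\lambda_1+\sum_j\kappa_j$, where $\kappa_j$ is the level (\ref{kappa}) of the $j$-th pair. Since $\kappa$ vanishes on the diagonal, we still have $f^*\lambda=\omega_{\hE}$. Moreover $K'$ is simply connected, and $f$ embeds $T$ in the centre of $K$.

\medskip
{\em Step 3: decoupling the torus.} Let $Q$ be the quadratic form of $\lambda$, and let $\xi_1,\dots,\xi_r\in\Lambda_K$ be the images of the generators of $\Lambda_T$ dual to the $\chi_j$. As $\omega_{\hE}$ vanishes on $T$, the form $Q$ vanishes on the span of the $\xi_j$. Each $B(\xi_j,\cdot)$ is invariant and integral on $\Lambda_K$, so it is the weight of a character $\ell_j$ of $K$. Therefore
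\begin{equation}\label{Qshift}
Q\Bigl(X+\sum_js_j\xi_j\Bigr)=Q(X)+\sum_js_j\,d\ell_j(X).
\end{equation}
For the homomorphism $\mu:T\times K\to K$ given by $\mu(t,k)=f(t)k$, this says
\[
\mu^*\lambda=1\times\lambda+\sum_jc_1(\chi_j)\times c_1(\ell_j).
\]
Pull this back to $T\times\hE$ and use $\mu\circ(\mathrm{id}\times f)=f\circ m$. Comparison with (\ref{mult}) gives $\sum_jc_1(\chi_j)\times c_1(\ell_j\circ f)=0$. The $c_1(\chi_j)$ are a basis of $H^2(BT,\Z)$, so every $\ell_j\circ f$ is trivial. In other words,
\[
f(\hE)\subset J:=\bigcap_j\ker\ell_j .
\]

The group $J$ is connected, and this is the purpose of Step 2. Write an element of $K$ as $(k,g_1,h_1,\dots,g_r,h_r)$. By (\ref{shift}),
\[
\ell_j=\ell_j'(k)\,\det g_j\,(\det h_j)^{-1}
\]
for some character $\ell'_j$ of $K_1$. The equations $\ell_j=1$ just express the coordinates $\det h_j$ of the torus $K/K'$ in terms of the other coordinates. So $J/K'$ is a torus, $J$ is connected, and $J'=K'$.

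\medskip
{\em Step 4: the gauge group.} Put $G=J/f(T)$. On the Lie algebra of $J$ the last term of (\ref{Qshift}) is absent, so $Q$ descends to the Lie algebra of $G$. It is integral on $\Lambda_G$ because $\Lambda_J\to\Lambda_G$ is onto, and hence defines a level $\lambda_G$. The map $f$ induces $\rho:H\to G$, and $\rho^*\lambda_G$ pulls back to $f^*\lambda=\omega_{\hE}$. By (\ref{inj}),
\[
\rho^*\lambda_G=\omega .
\]
Finally $G'=K'/(K'\cap f(T))$, so $t(G)\simeq K'\cap f(T)$. If $f(t)\in K'$, the components $D_j(t)$ of $f(t)$ all equal one, which means $t\in A$. Thus $t(G)$ is isomorphic to a subgroup of $A$. If $\omega_E\in\Ch(E)$, no factors $\hat S$ are needed and $G$ is of unitary type. This completes the proof of Theorems~1 and~2.

\head{Two consequences.} A cup product $a\cup b$ vanishes on the central extension defined by $b$. Theorem~1 therefore gives the following.

\result{Corollary 1.}{For every finite $H$, every $a:H\to W^\vee$ and every $b\in H^2(H,W)$, the class $a\cup b$ is realized by a group $G$ of unitary type with $t(G)\subset W$.}

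In the other direction, we may restrict Theorem~2 to an abelian subgroup of $\tH$ and use (\ref{sixty}) and (\ref{abel}).

\result{Corollary 2.}{If $\omega\in\CS(H)$ and $x,y,z\in H$ have commuting lifts to $\tH$, then $\psi_\omega(x,y,z)^{60}=1$.}

\section{Examples}

\head{Abelian groups.} The generators of types I, II and III are all cup products, so Corollary~1 gives $\CS(H)=H^4(H)$ for abelian $H$. This answers the question of \cite{dwp}, although existence alone could also be assembled from the example of section~2. The criterion says in addition how much torsion $\pi_1(G)$ must have. To extract this we need the following statement.

\result{Lemma.}{Let $P$ be an abelian group of odd order, $E$ a finite central extension of $P$, $W=[E,E]$, and $w:P\times P\to W$ the commutator form. If $\omega\in H^4(P)$ satisfies $\omega_E\in\Ch(E)$, then $\psi_\omega=a\wedge w$ for some homomorphism $a:P\to W^\vee$.}

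To prove it we pass to $\hE$, where $\omega_{\hE}\in\Ch(\hE)$ by (\ref{lift}). The group $W$ has odd order, so $b=w^{1/2}$ is a well-defined bilinear form. A central extension of an abelian group by a torus is determined by its commutator form. We may thus take
\[
\hE=P\times T,\qquad(x,t)(y,s)=(x+y,\,ts\,b(x,y)).
\]
This group has the automorphism $\sigma(x,t)=(-x,t)$, which covers the inversion $\iota$ of $P$. Choose coordinates on $T$ in which $W=\prod_j\Z_{n_j}$. The characters of $\hE$ are generated by those of $P$, which $\sigma$ inverts, and by $C_j(x,t)=t_j^{n_j}$, which $\sigma$ fixes.

Consider an irreducible representation $V$ in which $T$ acts by $\chi$, and let $P_\chi$ be the radical of $\chi\circ w$. The elements $(x,1)$ with $x\in P_\chi$ act by scalars, which form a character of $P_\chi$. The elements with $x\notin P_\chi$ have trace zero, since a suitable conjugation multiplies them by a non-trivial scalar. So $V$ is determined by $\chi$ and a character of $P_\chi$. Extending the latter to a character $L$ of $P$, we get $V=V_\chi\otimes L$, where $P_\chi$ acts trivially in $V_\chi$ and hence $\sigma^*V_\chi\simeq V_\chi$.

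By (\ref{tensor}), $\omega_{\hE}$ is then a $\sigma$-invariant class plus terms of the form $c_1(L)c_1(C_j)$. It follows that
\[
(\omega-\iota^*\omega)_{\hE}=\sum_jc_1(L_j)\,c_1(C_j)
\]
for some characters $L_j$ of $P$. Applying (\ref{mult}) to this class gives $\sum_jn_j\,c_1(\chi_j)\times c_1(L_j)=0$, that is, $L_j^{n_j}=1$. The function $t_j$ is an $n_j$-th root of $C_j$, and it fails to be a character by the $j$-th component of $b$. So (\ref{cup}) applies to each term, and with (\ref{inj}) we obtain $\omega-\iota^*\omega=a'\cup b$ for some $a':P\to W^\vee$. The three-torus phases of the two sides are $\psi_\omega^2$ and $a'\wedge w$. Taking for $a$ the square root of $a'$ proves the lemma.

\result{Theorem 3.}{Let $H$ be abelian and $\omega\in H^4(H)$.

{\rm(i)} If $|H|$ is prime to 30, then $\omega$ is realized with $t(G)$ isomorphic to a subgroup of $A$ if and only if $\psi_\omega=a\wedge w$ for a subgroup $W\subset A$, an alternating bilinear form $w:H\times H\to W$ and a homomorphism $a:H\to W^\vee$.

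{\rm(ii)} Let $H=\Z_p^n$ with $p\geq7$ prime, and let $s$ be the smallest codimension of a subspace on which $\psi_\omega$ is trivial. Every $G$ realizing $\omega$ has $t(G)\supset\Z_p^s$, and $t(G)=\Z_p^s$ occurs.

{\rm(iii)} For $H$ of any order, $\omega$ is realized with $\pi_1(G)$ torsion-free if and only if $\psi_\omega^{60}=1$. In that case $G$ can be taken simply connected.}

In (i), necessity follows from Theorem~1, (\ref{sixty}) and the lemma. Conversely, the values of $w$ have odd order, so we can form $a\cup w^{1/2}$. By (\ref{abel}) this class differs from $\omega$ by $c_2$ of a special unitary representation, and Corollary~1 applies.

For (ii), take $W$ to be generated by the values of $w$, so that it is elementary abelian. The form $a\wedge w$ is trivial on $\ker a$, so the rank of $W$ is at least $s$. Conversely, an alternating form that is trivial on the subspace $a_1=\dots=a_s=0$ can be written as $\sum_ja_j\wedge w_j$. Then (i) applies with $A=\Z_p^s$.

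In (iii), necessity is Theorem~1 with $A$ trivial, combined with (\ref{sixty}) and (\ref{abel}). Sufficiency rests on the commuting triples of \cite{bfm,ks}. The alternating forms killed by 60 are generated by pull-backs of $e^{2\pi i\det/k}$ along maps $H\to\Z_k^3$ with $k=2,3,4,5$. By (\ref{abel}) it is enough to map each of these $\Z_k^3$ to a simply connected group so that $\psi$ has order $k$.

We take $G_2$, $F_4$, $E_7$ and $E_8$ respectively, in which $k$ divides exactly one coroot integer. By Theorems 1.4.1 and 1.8.1 of \cite{bfm}, the commuting triples $(x,y,z)$ with Chern-Simons invariant $1/k$ then form a single conjugacy class, and their centralizer is finite. The centralizer of $x$ is thus semisimple, so $x$ corresponds to a vertex of the Weyl alcove. Hence $x^h$ is central, where $h$ is one or a coefficient of the highest root. In each of the four groups $h<2k$. The triples $(y,z,x)$ and $(xy,y,z)$ have the same invariant as $(x,y,z)$, so $x$, $y$, $z$ and $xy$ are conjugate. This gives $x^h=y^h=z^h=x^hy^h$, and so all these powers are trivial. Since $\psi(x,y,z)$ has order $k$, we find that $k$ divides $h$. Therefore $h=k$, which proves (iii).

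\medskip
As an illustration take $H=\Z_p^6$, $p\geq7$, with $\psi_\omega$ given by $e^1\wedge e^2\wedge e^3+e^4\wedge e^5\wedge e^6$. The wedge product of this form with a non-zero linear form is never zero, so it is trivial on no hyperplane, and $s=2$. The odd part of the fundamental group of a simple group is cyclic. Hence {\em this theory is a Higgs phase, but not of any simple gauge group.}

The number $s$ can be almost as large as $n$. There are at most $p^{nk}$ subspaces of dimension $k$, and a fraction $p^{-\binom k3}$ of all forms is trivial on a given one. If $(k-1)(k-2)>6n$, some form is trivial on none of them. So there are twists with $s\geq n-\sqrt{6n}-2$.

\head{Non-abelian groups with an abelian Sylow subgroup.} Since $\CS(H)$ is a subgroup of a finite abelian group, it can be determined one prime at a time. For a large class of groups the answer is a condition on the three-torus phase alone.

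\result{Theorem 4.}{Let $p\geq7$, and let $H$ have an abelian Sylow $p$-subgroup $P$. A class $\omega$ of $p$-power order lies in $\CS(H)$ if and only if $\psi_\omega$ is trivial on $P\cap[H,H]$. The $p$-part of $H^4(H)/\CS(H)$ is isomorphic to the group of $N_H(P)$-invariant alternating trilinear $U(1)$-valued forms on $P\cap[H,H]$.}

We use the following standard facts \cite{gor}. The group $\Delta=N_H(P)/C_H(P)$ has order prime to $p$. Elements of $P$ that are conjugate in $H$ are conjugate under $\Delta$. There is a decomposition $P=P_0\times P_1$, where $P_0$ is the fixed subgroup of $\Delta$ and $P_1=[P_1,\Delta]=P\cap[H,H]$. We also use Swan's theorem \cite{swa}: in positive degree and with trivial action on the coefficients, restriction identifies the $p$-part of the cohomology of $H$ with the $\Delta$-invariant cohomology of $P$.

Suppose $\omega\in\CS(H)$, so that $\omega_{\tH}\in\Ch(\tH)$. The lemma, applied to the preimage of $P_1$ in $\tH$, gives $\psi_\omega=a\wedge w$ on $P_1$. Both $\psi_\omega$ and $w$ are $\Delta$-invariant, the latter because its values are central in $\tH$. Taking the product over $\Delta$ we get $\psi_\omega^{|\Delta|}=\bar a\wedge w$ with $\bar a$ invariant. An invariant homomorphism is trivial on $[P_1,\Delta]=P_1$. Hence $\psi_\omega=1$ on $P_1$.

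Conversely, suppose $\psi_\omega=1$ on $P_1$. On $P$ we can then write $\psi_\omega=\psi_1\psi_2\psi_3$, where $\psi_k$ is the component of degree $k$ in $P_0$ and degree $3-k$ in $P_1$. Let $W=P_0^\vee$, let $a:P\to P_0=W^\vee$ be the projection, and define $w(y,z)\in W$ by
\[
w(y,z)(x_0)=\prod_{k=1}^3\psi_k(x_0,y,z)^{1/k},\qquad x_0\in P_0 .
\]
The roots are taken among roots of unity of $p$-power order. Projecting each of the three arguments of $\psi_k$ to $P_0$ in turn and multiplying the results gives $\psi_k^{\,k}$. Therefore $a\wedge w=\psi_\omega$ on $P$. The homomorphism $a$ and the cocycle $w^{1/2}$ are $\Delta$-invariant, so their classes extend to $H$. Their cup product $\omega'$ has $p$-power order and lies in $\CS(H)$ by Corollary~1.

By (\ref{abel}), the remainder $\omega''=\omega-\omega'$ restricts on $P$ to $c_2(V)$ for a special unitary representation $V$. The representation $U=\bigoplus_{g\in\Delta}g^*V$ has a $\Delta$-invariant character, and $c_2(U)=|\Delta|\,\omega''_P$. Consider the class function on $H$ that sends $h$ to the trace in $U$ of a conjugate in $P$ of the $p$-part of $h$. On every nilpotent subgroup it is a character, so by Brauer's characterization of characters it is a virtual character $U_1-U_2$ of $H$. The class $c_2(U_1)-c_2(U_2)$ restricts to $c_2(U)$ on $P$, so its $p$-part is $|\Delta|\,\omega''$. Hence $\omega''\in\Ch(H)\subset\CS(H)$, which proves the first assertion.

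For the second, pull an invariant form $\psi$ on $P_1$ back to $P$. Then $\psi^{1/6}$ is an invariant 3-cocycle with three-torus phase $\psi$, and its class extends to $H$. So every invariant form occurs, and Theorem~4 is proved.

\head{Anyons without a Chern-Simons origin.} For a subgroup $\Gamma\subset SL_3(\Z_n)$ let $H=\Z_n^3\rtimes\Gamma$, with elements $g=(v,q)$. The map $g\mapsto v$ is a 1-cocycle, and its cup cube followed by the determinant gives the 3-cocycle
\begin{equation}\label{det}
\omega(g_1,g_2,g_3)=\exp\Bigl(\frac{2\pi i}{n}\det(v_1,\,q_1v_2,\,q_1q_2v_3)\Bigr).
\end{equation}
On translations it has $\psi_\omega(x,y,z)=\exp\bigl(2\pi i\cdot6\det(x,y,z)/n\bigr)$.

Let $n=p\geq7$ be prime, and let $\Gamma$ have order prime to $p$ and no non-zero fixed vector. Then $P=\Z_p^3$ lies in $[H,H]$, and Theorem~4 shows that (\ref{det}) is not in $\CS(H)$. An example of order 1029 is $\Z_7^3\rtimes\Z_3$, with the generator of $\Z_3$ acting as multiplication by 2.

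Different pairs $(H,\omega)$ can describe the same anyons, so a theory excluded in this way might still arise with another residual group. This can be ruled out too. Let $\Gamma=A_4$ be generated by the cyclic permutation of the coordinates and the diagonal sign matrices of determinant one.

\result{Theorem 5.}{Let $p\geq7$ be prime, $H=\Z_p^3\rtimes A_4$, and $\omega$ as in (\ref{det}). There is no finite group $H_1$ with a class $\omega_1\in\CS(H_1)$ such that the representation categories of $D^\omega(H)$ and $D^{\omega_1}(H_1)$ are braided equivalent.}

By a result of Naidu and Nikshych \cite[Corollary 1.5]{nn}, such an equivalence requires $(H_1,\omega_1)$ to be obtained from $(H,\omega)$ by dualizing a normal abelian subgroup $N\subset H$ on which $\omega$ is cohomologically trivial. For $N=1$ one gets back $(H,\omega)$ up to isomorphism. Now $A_4$ acts faithfully and irreducibly on $P$, so $N\cap P$ is either $P$ or trivial. The first case is excluded because $\psi_\omega\neq1$ on $P$. In the second case $N$ centralizes $P$, so $N\subset P$ and $N=1$. Thus $(H_1,\omega_1)\simeq(H,\omega)$, and we have seen that $\omega\notin\CS(H)$. This proves Theorem~5.

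The bound $p\geq7$ in Theorem~4 cannot be lowered to 5. The subgroup $\Z_5^3\subset E_8$ used above is its own centralizer, and its normalizer acts on it as $SL_3(\Z_5)$ \cite{gri}. By the Schur-Zassenhaus theorem $E_8$ therefore contains $\Z_5^3\rtimes A_4$, and the basic level has $\psi\neq1$ on $\Z_5^3$.

Unrealizable twists nevertheless exist at every prime, even on nilpotent groups. Let $p$ be any prime, $n=p^k$ with $k\geq2$, and $\Gamma$ the group of matrices congruent to one modulo $p$. Then $H$ is a $p$-group. The commutator form $w$ that $\tH$ induces on $\Z_n^3$ is $\Gamma$-invariant. The transvection $e_3\mapsto e_3+pe_2$ gives $w(e_1,e_3)=w(e_1,e_3+pe_2)$, so $w(e_1,e_2)^p=1$, and likewise for the other pairs. The elements $e_1,pe_2,pe_3$ thus have commuting lifts, and Corollary~2 yields
\[
j\,\omega\in\CS(H)\quad\Longrightarrow\quad p^{k-2}\mbox{ divides }360\,j .
\]
{\em For every prime $p$, the exponent of $H^4(H)/\CS(H)$ is unbounded as $H$ ranges over $p$-groups.}

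\section{Concluding remarks}

The mechanism of \cite{bdw} accounts for precisely those twists that become characteristic classes of representations, unitary, spin or exceptional, on a Schur cover. This includes every twist of an abelian group, but in general it is a proper part of the Dijkgraaf-Witten classification. At the primes 2, 3 and 5 the criterion is exact but harder to evaluate, since it involves the projective representations of $H$ in spin and exceptional groups. Our construction of $G$ can achieve the smallest possible $t(G)$, but we have made no attempt to minimize the dimension of $G$.

Every twist can be trivialized on some finite extension of $H$, a fact that underlies the construction of gapped boundaries by symmetry extension \cite{www,tac}. Theorem~1 shows that a twist trivialized by a {\em central} extension always has a Chern-Simons origin. For the unrealizable twists of section~4, therefore, no trivializing extension is central.

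Our negative results concern Higgs phases of the lagrangian (\ref{lag}), for which (\ref{res}) holds. They make no claim about phases reached through strongly coupled matter or by integrating out fermions. It would be interesting to find the corresponding criterion for spin Chern-Simons theories, and to identify the smallest group $H$ with $\CS(H)\neq H^4(H)$.

\end{document}
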